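# Short Proofs for Enumerating Near-Cliques in $c$-Closed Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Communities in a network often appear as cliques with a sparse set of edges missing. Behera, Husić, Jain, Roughgarden and Seshadhri showed that three kinds of maximal near-cliques can be enumerated in FPT time in $c$-closed graphs: $(d+1)$-plexes, complements of bounded-degeneracy graphs, and complements of bounded-treewidth graphs. We give shorter proofs of all three theorems, with the same or better running times.

The hardest ingredient is that an $h$-vertex graph has at most $10^{h/5}$ maximal induced subgraphs of maximum degree at most one. Earlier proofs of this bound use long case analyses. We prove it by double counting, which reduces it to one inequality per vertex. For bounded co-degeneracy, a one-paragraph argument also lowers the dependence on $c$ from $4^c$ to $2^c$.

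## 1 Introduction

Listing the dense parts of a graph is a basic task in network analysis, and in general the list can be exponentially long. Social networks have extra structure: people with many mutual friends usually know each other. Fox et al. [6] modeled this by calling a graph *$c$-closed* if non-adjacent vertices always have fewer than $c$ common neighbors. They proved that listing maximal cliques is fixed-parameter tractable (FPT) in $c$. Behera et al. [2] extended this to near-cliques, and their three main theorems are the subject of this paper.

### 1.1 Main results

A vertex set is a *$(d+1)$-plex* [15] if it induces a subgraph of maximum degree at most $d$ in the complement. *Co-degeneracy* and *co-treewidth* are likewise measured in the complement. The input is a $c$-closed graph on $n$ vertices. The integers $d,t\ge0$ are fixed, and $p$ denotes a polynomial, not always the same one.

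Let $\lambda_d\in(1,2)$ solve $\sum_{i=1}^{d+2}x^{-i}=1$. Equivalently, it is the root greater than $1$ of $x^{d+3}-2x^{d+2}+1$.

**Theorem 1.** *The maximal $(d+1)$-plexes can be enumerated in time*

- *$O(n^{2d}\lambda_d^{\,c}\,p(c))$ for $d\ge2$,*
- *$O(n^2\,10^{c/5}\,p(c))$ for $d=1$,*
- *$O(n^2\,3^{c/3}\,p(c))$ for $d=0$.*

*For $d\ge2$ nothing else is output. For $d\le1$ the output may also contain some cliques that are not maximal $(d+1)$-plexes.*

**Theorem 2.** *There are $O(n^{2d+2}2^c)$ maximal induced subgraphs of co-degeneracy at most $d$. Exactly these can be listed in time $O(n^{2d+4}2^c)$.*

**Theorem 3.** *Exactly the maximal induced subgraphs of co-treewidth at most $t$ can be listed in time $O(n^{t+4}4^c)$.*

The plex theorem of [2] is stated with the base $\kappa_d=\lambda_{d+1}$. Since $10^{1/5}<\lambda_1$ and $\lambda_d<\kappa_d$, Theorem 1 gives its bounds for every $d\ge1$. For $d=0$ that statement omits a necessary dependence on $n$, since an edgeless graph has $n$ maximal cliques. The other two running times in [2] are $O(n^{2d+4}4^c)$ and $O(n^{t+4}4^c)$.

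The algorithms of [2] output a family *containing* all the maximal sets. This includes their plex algorithm, which calls the superset algorithm for cliques from [6]. We need this allowance only for $d\le1$ in Theorem 1. There, removing the extra cliques costs a further $O(n^33^{c/3}p(c))$ time.

The bound for $2$-plexes rests on the following theorem. A *dissociation set* is a vertex set inducing maximum degree at most one.

**Theorem 4** ([2, 17]). *A graph on $h$ vertices has at most $10^{h/5}$ maximal dissociation sets.*

Disjoint copies of $K_5$ attain this bound. The new proof of Theorem 4 is our main simplification.

### 1.2 Discussion of results

We describe the arguments in the complement of the input.

**Cliques.** We describe each maximal independent set by one extremal choice: an outside vertex with the fewest neighbors in the set. Two rounds of sorting then give the algorithm.

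**$(d+1)$-plexes.** The earlier proofs of Theorem 4 choose a vertex and branch on it. The branch that deletes the vertex is wasteful, so subcubic graphs must be handled one configuration at a time. We sum over all vertices instead, and no vertex has to be chosen.

The idea is easiest to see for the Moon–Moser bound. The closed neighborhoods of the members of a maximal independent set cover the graph. So if an $h$-vertex graph has $M$ such sets, induction and the inequality $j\le3^{j/3}$ give
$$hM\le\sum_u|N[u]|\cdot3^{(h-|N[u]|)/3}\le h\,3^{h/3}.$$
For dissociation sets we cover by neighborhoods of components. The corresponding inequality is $\binom j2\le10^{j/5}$, which is tight at $j=5$.

**Bounded co-degeneracy.** We build the subgraph one vertex at a time and stop as soon as every outside vertex has too many neighbors in it. The last step reveals an edge that describes the whole subgraph. Clique enumeration is not needed.

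**Bounded co-treewidth.** We keep the dichotomy of [2] and derive it from the Helly property of subtrees.

### 1.3 Further related work

**Counting maximal subgraphs.** The proof of Theorem 4 in [2, Appendix B] has eleven cases, preceded by three lemmas and a check of small graphs. Tu, Li and Du [17] give another case analysis and also determine the extremal graphs. The analogous bound for induced matchings is in [7].

Two observations that we use occur in both [2] and [17]. Deleting a component together with its neighbors preserves maximality, and a vertex that dominates a neighbor cannot be a singleton component. The display above is an averaged form of the induction in Wood [18]. Chao and Dong [5] sum over all closed neighborhoods in a similar spirit, for a different problem.

The base $\lambda_d$ is due to Zhou et al. [19] and is quoted in the body of [2]. We obtain it from the branching rule of Monien and Speckenmeyer [13].

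**$c$-closed graphs.** Describing a maximal clique through the common neighborhood of a non-adjacent pair is the idea of [6]. The corresponding reduction for plexes is from [2]. Koana, Komusiewicz and Sommer [9] found it independently and obtained time $O(2^cn^{2d+3})$, even for weakly closed graphs. Other dense patterns are studied in [4].

The common neighborhoods are computed by matrix multiplication in [6], and in time $O(cn^2+e^{3/2})$ for an input with $e$ edges in [10]. Both are too slow for the $2$-plex bound, so we use a standard string-matching tool.

## 2 Preliminaries and complementary terminology

We write $N[U]$ for the set of vertices that lie in $U$ or have a neighbor in $U$, and $N(U)=N[U]\setminus U$. We abbreviate $N[\{u,v\}]$ to $N[u,v]$, and similarly for $N(u,v)$.

From now on $G=(V,E)$ is the **complement** of the input, stored as an adjacency matrix on a word RAM. For an edge $uv$ of $G$, put $R(uv)=V\setminus N[u,v]$. The closure condition says that
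$$|R(uv)|\le c-1\qquad\text{for every }uv\in E,$$
and it passes to induced subgraphs.

We seek the maximal sets $S$ for which $G[S]$ has maximum degree at most $d$, degeneracy at most $d$, or treewidth at most $t$. These properties are hereditary, so a set is maximal exactly when no single vertex can be added.

The *size* of a list of sets is $\sum_S(|S|+1)$. Radix sort [1] orders a list of size $\ell$ in time $O(n+\ell)$. We use it to remove repetitions without further comment. Two routine lemmas are proved in Appendix A.

**Lemma 5.** *All the sets $R(uv)$ can be computed in time $O(cn^2)$.*

**Lemma 6.** *Fix one of the three properties above. From a list of size $\ell$, the sets that are maximal with this property can be selected in time $O(n\ell)$.*

We also use the classical fact that an $h$-vertex graph has at most $3^{h/3}$ maximal independent sets [14], and that they can be listed in time $3^{h/3}p(h)$ [16].

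## 3 Cliques

A *witness* is a triple $(v,x,P)$ where $vx\in E$ and $P$ is a maximal independent set of $G[R(vx)]$. There are at most $n^23^{c/3}$ witnesses. Let
$$L(v,P)=\{x:(v,x,P)\text{ is a witness}\}.$$

**Lemma 7.** *Every maximal independent set $S\ne V$ has the form $P\cup Q$, where $\emptyset\ne Q=\{v\in V:L(v,P)=D\}$ for some nonempty set $D$.*

*Proof.* Choose $w\notin S$ with the fewest neighbors in $S$. Put $Q=S\cap N(w)$, which is nonempty by maximality, and $P=S\setminus Q$. Let $C=V\setminus N[P]$ and $D=C\setminus S$. Then $C$ is the disjoint union of $Q$ and $D$, and $w\in D$. A vertex of $D$ has all its $S$-neighbors in $Q$, so by the choice of $w$ it is adjacent to all of $Q$.

By definition, $(v,x,P)$ is a witness exactly when $vx$ is an edge of $G[C]$ with $C\subseteq N[v,x]$. Hence $L(v,P)=D$ for $v\in Q$. For $v\in D$ we have $v\notin L(v,P)$, and for $v\notin C$ we have $L(v,P)=\emptyset$. So no vertex outside $Q$ has $L(v,P)=D$. ∎

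**Proposition 8.** *A list of independent sets of $G$ that includes all the maximal ones can be produced in time $O(n^23^{c/3}p(c))$.*

*Proof.* Generate all witnesses, using Lemma 5. Sort them to obtain the nonempty sets $L(v,P)$. Sort again to group the pairs $(v,P)$ that agree in both $P$ and $L(v,P)$. For each group, with $Q$ its set of vertices $v$, write down $P\cup Q$. Also write down $V$. The list has size $O(cn^23^{c/3})$, and it contains every maximal independent set by Lemma 7.

To test a listed set $S$ for independence, pick $\min(c,|S|)$ of its vertices and check that none has a neighbor in $S$. This suffices, because an edge $uv$ inside $S$ would then have $c$ vertices in $R(uv)$. The test takes time $O(c|S|)$, and we discard the sets that fail it. ∎

## 4 $(d+1)$-plexes

### 4.1 Combinatorial bound

*Proof of Theorem 4.* Put $\beta=10^{-1/5}=0.63095\ldots$, and call a maximal dissociation set a *solution*. The *mass* of a family of solutions of an $h$-vertex graph $H$ is $\beta^h$ times the number of its members. We prove two statements together by induction on $h$, the case $h=0$ being trivial.

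**(a)** All the solutions together have mass at most $1$.

**(b)** The solutions containing a given vertex $u$ have mass at most $\beta$. If $u$ is not isolated, they have mass at most $0.56$.

**Components.** For a vertex or an edge $K$, let $\mu(K)$ be the mass of the solutions $S$ in which $K$ is a component of $H[S]$. The map $S\mapsto S\setminus K$ sends these injectively to solutions of $H-N[K]$. Indeed, a vertex outside $N[K]$ that could be added to $S\setminus K$ could also be added to $S$. By induction,
$$\mu(K)\le\beta^{|N[K]|}.\tag{1}$$
This proves (b) for isolated vertices.

Now let $u$ have degree $k\ge1$. Choose a neighbor $z$ of $u$ for which $T=N(z)\setminus N[u]$ is smallest. Put $r=|T|$ and $j=k+1+r$. Then
$$|N[u,w]|\ge j\qquad\text{for every neighbor }w\text{ of }u.\tag{2}$$
We claim that
$$\mu(u)\le\sigma_r\beta^{k+1},\qquad\text{where }\sigma_0=0,\quad\sigma_1=\beta,\quad\sigma_2=0.96,\quad\sigma_r=1\ (r\ge3).\tag{3}$$

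A solution with $\{u\}$ as a component must meet $T$, since otherwise $z$ could be added. So it suffices to show that the solutions of $H'=H-N[u]$ meeting $T$ have mass at most $\sigma_r$ in $H'$. This is trivial for $r=0$. It follows from (b) for $r=1$ and from (a) for $r\ge3$.

Suppose $T=\{x,y\}$. If $x$ is isolated in $H'$, then every solution contains $x$, and the mass is at most $\beta$. Otherwise the solutions containing $x$ have mass at most $0.56$. Those containing $y$ but not $x$ are also solutions of $H'-x$, so by (b) their mass in $H'$ is at most $\beta\cdot\beta$. Since $0.56+\beta^2<0.96$, claim (3) follows.

**Proof of (b).** By (1)–(3), the solutions containing $u$ have mass at most $\sigma_r\beta^{k+1}+k\beta^j$.

- If $r\le1$, this equals $(j-1)\beta^j$, which is largest at $j=3$. There it is $2\beta^3<0.51$.
- If $r\ge2$, it is at most $\beta^{k+1}(1+k\beta^2)$, which is largest at $k=1$. There it is $\beta^2+\beta^4<0.56$.

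**Proof of (a).** Give an edge $uw$ the weight $|N[u,w]|$, and a vertex $u$ the weight $1+\deg(u)/2$.

The components of any solution have total weight at least $h$. Indeed, by maximality each vertex of $H$ lies in the closed neighborhood of an edge component, or is a singleton component, or is adjacent to at least two singleton components. In each case it contributes at least $1$.

Sum this over all solutions, and split the term of each edge equally between its ends. We get
$$h\cdot(\text{total mass})\le\sum_u\operatorname{load}(u),$$
where
$$\operatorname{load}(u)=\frac{\deg(u)+2}{2}\,\mu(u)+\frac12\sum_{w\in N(u)}|N[u,w]|\,\mu(uw).$$
It remains to show that every load is at most $1$.

An isolated vertex has load at most $\beta$. For any other vertex, note that $i\beta^i$ decreases for integers $i\ge2$, because $3\beta/2<1$. So (1)–(3) give
$$\operatorname{load}(u)\le\frac{k+2}{2}\,\sigma_r\beta^{k+1}+\frac k2\,j\beta^j.\tag{4}$$

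If $r\le1$, the right side of (4) equals $\binom j2\beta^j$. Consecutive terms of this sequence have ratio $\beta(j+1)/(j-1)$, so its maximum is $\binom52\beta^5=1$.

If $r\ge2$, the right side of (4) is at most
$$\varphi(k)=\tfrac12\left[(k+2)\beta^{k+1}+k(k+3)\beta^{k+3}\right].$$
We have $\varphi(1)<0.92$ and $\varphi(3)<0.97$. Both summands decrease for $k\ge3$, because $14\beta/9<1$. For $k=2$ we use (4) directly. It gives $1.92\beta^3+5\beta^5<0.99$ if $r=2$, and at most $2\beta^3+6\beta^6<0.89$ if $r\ge3$. ∎

### 4.2 Enumeration

We need two procedures for small graphs. The first is the usual vertex-by-vertex method of [11].

**Lemma 9.** *The maximal dissociation sets of an $h$-vertex graph can be listed in time $10^{h/5}p(h)$.*

*Proof.* Let $H_i$ be induced by the first $i$ vertices $v_1,\dots,v_i$, and let $S$ be a solution of $H_i$. If $v_i\notin S$, then $S$ is a solution of $H_{i-1}$. Otherwise let $K$ be the component of $H_i[S]$ containing $v_i$, and extend $S\setminus K$ to a solution $S'$ of $H_{i-1}$. Then $K\cup(S'\setminus N[K])$ is a dissociation set of $H_i$ containing $S$, so it equals $S$.

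There are at most $h$ choices for $K$, so each solution of $H_{i-1}$ gives at most $h+1$ candidates. Keep one copy of each candidate that is a solution of $H_i$. By Theorem 4, at most $10^{h/5}$ sets survive each round. ∎

**Lemma 10.** *Let $F,U\subseteq V$ be disjoint. Call $S$ feasible if $F\subseteq S\subseteq F\cup U$ and $G[S]$ has maximum degree at most $d$. A list of feasible sets that includes all the maximal ones can be produced in time $\lambda_d^{|U|}p(|F\cup U|)$.*

*Proof.* If $F\cup U$ is feasible, output it. Otherwise take a vertex of $G[F\cup U]$ together with $d+1$ of its neighbors there. Let $x_1,\dots,x_q$, with $q\le d+2$, be those of these vertices that lie in $U$.

Every feasible set omits some $x_i$, and we branch on the first one omitted. Branch $i$ moves $x_1,\dots,x_{i-1}$ from $U$ to $F$ and deletes $x_i$ from $U$. (If $q=0$, we stop.) Thus every feasible set is contained in an output set. Branch $i$ shrinks $U$ by $i$, and $\sum_{i\le q}\lambda_d^{-i}\le1$. So the recursion has at most $\lambda_d^{|U|}$ leaves, and its depth is at most $|U|$. ∎

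*Proof of Theorem 1.* Let $S$ be maximal such that $G[S]$ has maximum degree at most $d$. If $S$ is independent, it appears on the list of Proposition 8. This settles $d=0$. For $d\ge1$ that list is within the time bound, since $3^{1/3}<10^{1/5}<\lambda_d$. It remains to find the sets $S$ that contain an edge $uv$.

For $d=1$, such a set contains no vertex of $N(u,v)$. So the maximal sets containing $uv$ are exactly the sets $\{u,v\}\cup Y$, where $Y$ is a maximal dissociation set of $G[R(uv)]$. Apply Lemmas 5 and 9 to list them for every edge.

For $d\ge2$, the set $A=S\cap N(u,v)$ has at most $2d-2$ vertices, and the rest of $S\setminus\{u,v\}$ lies in $R(uv)$. For each of the $O(n^{2d})$ choices of $uv$ and $A$, apply Lemma 10 with $F=\{u,v\}\cup A$ and $U=R(uv)$. This finds every $S$ within the stated time.

Finally, for $d\ge2$ we remove the non-maximal sets. If $|A|=2d-2$, then $u$ and $v$ both have degree $d$ in each output set. Only vertices of $R(uv)$ could then be added, and maximality is tested in time $p(c)$. All other output sets, including the independent ones, form a list of size $O(n^{2d-1}\lambda_d^{\,c}p(c))$, and we apply Lemma 6 to it. ∎

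For $d\le1$, applying Lemma 6 to the list of Proposition 8 gives exact output at the extra cost stated in Section 1.1.

## 5 Bounded co-degeneracy

A graph is $d$-degenerate exactly when its vertices can be ordered so that each has at most $d$ earlier neighbors. For $Z\subseteq V$, define
$$\operatorname{cl}(Z)=Z\cup\{x\in V:|N(x)\cap Z|\le d\}.$$

**Lemma 11.** *Every maximal $d$-degenerate set $S\ne V$ equals $\operatorname{cl}(\{v\}\cup A\cup Y)$ for some edge $vw$, some set $A$ of at most $2d$ vertices, and some $Y\subseteq R(vw)$.*

*Proof.* Order $S$ as $s_1,\dots,s_k$ with at most $d$ earlier neighbors each, and put $S_i=\{s_1,\dots,s_i\}$. Then $S\subseteq\operatorname{cl}(S_i)$ for every $i$. Moreover $\operatorname{cl}(S_0)=V\ne S$, and $\operatorname{cl}(S_k)=S$ by maximality.

Take the first $i$ with $\operatorname{cl}(S_i)=S$, and pick $w\in\operatorname{cl}(S_{i-1})\setminus S$. This vertex has at most $d$ neighbors in $S_{i-1}$ but more than $d$ in $S_i$, so it is adjacent to $v=s_i$. Since $v$ also has at most $d$ neighbors in $S_{i-1}$, the set $A=S_{i-1}\cap N(v,w)$ has at most $2d$ vertices. The remainder $Y=S_{i-1}\setminus A$ lies in $R(vw)$. ∎

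*Proof of Theorem 2.* List $V$ and all $O(n^{2d+2}2^c)$ sets of the form in Lemma 11. Each takes time $O(n^2)$ to compute. The list has size $O(n^{2d+3}2^c)$, so Lemma 6 selects the maximal $d$-degenerate sets in time $O(n^{2d+4}2^c)$. ∎

## 6 Bounded co-treewidth

**Lemma 12.** *A graph $H$ of treewidth at most $t$ has one of the following.*

1. *A set $B$ of at most $t+1$ vertices that meets every edge, such that each vertex outside $B$ has degree at most $t$.*
2. *A set $A$ of at most $t$ vertices such that at least two components of $H-A$ contain an edge.*

*Proof.* Take a tree decomposition of width at most $t$ with as few nodes as possible. No bag contains an adjacent bag, so adjacent bags share at most $t$ vertices. For each edge $e$ of $H$, the nodes whose bags meet $e$ form a subtree $T_e$.

If some $T_e$ and $T_f$ are disjoint, choose a tree edge separating them. The intersection $A$ of its two bags avoids $e$ and $f$ and separates them in $H$. This is outcome 2.

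Otherwise the subtrees pairwise intersect, so by the Helly property some bag $B$ meets every edge. For $x\notin B$, all the bags containing $x$ lie in one branch of the tree at $B$. Each neighbor of $x$ lies in $B$ and in one of those bags, and hence in the first bag of that branch. So $x$ has at most $t$ neighbors. This is outcome 1. ∎

*Proof of Theorem 3.* Let $S$ be maximal such that $G[S]$ has treewidth at most $t$, and apply Lemma 12 to $G[S]$.

In outcome 1, the set $S\setminus B$ is an independent subset of
$$W=\{x\in V\setminus B:|N(x)\cap B|\le t\}.$$
For every independent $X\subseteq W$, the graph $G[B\cup X]$ has treewidth at most $t$: attach the bags $\{x\}\cup(N(x)\cap B)$, for $x\in X$, to a central bag $B$. Hence $S\setminus B$ is a maximal independent set of $G[W]$. We run Proposition 8 on $G[W]$ for every $B$ and add $B$ to each resulting set. This finds all such $S$, and both the time and the list size are $O(n^{t+3}3^{c/3}p(c))$.

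In outcome 2, let $D$ be the vertex set of a component of $G[S\setminus A]$ containing an edge $e$. Put $Y=S\setminus(A\cup D)$. Then $Y\subseteq R(e)$, and $Y$ contains an edge. If $f$ is the first such edge in a fixed order, then $D\subseteq R(f)$. So $S=A\cup Y\cup D$ is found by choosing $A$ and $e$, then a subset $Y$ of $R(e)$, and then a subset $D$ of $R(f)$. This gives $O(n^{t+2}4^c)$ sets, each computed in time $O(n^2)$.

Together the two lists have size $O(n^{t+3}4^c)$, and Lemma 6 completes the proof. ∎

## A Implementation details

*Proof of Lemma 5.* A binary string can be preprocessed in linear time so that the length of the longest common prefix of any two suffixes is available in constant time [8, Section 9.1]. Apply this to the concatenated rows of the adjacency matrix of $G$. As in $k$-mismatch string matching, we can then jump from one difference between two rows to the next in constant time.

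List the differences for every non-adjacent pair $x,u$. A difference at position $v$ means that $v$ is adjacent to exactly one of them, say $u$, and then $x\in R(uv)$. Conversely, each incidence $x\in R(uv)$ is found exactly twice, from the pairs $\{x,u\}$ and $\{x,v\}$. There are at most $c|E|$ incidences, so the total time is $O(n^2+c|E|)$. ∎

*Proof of Lemma 6.* Each property can be tested in linear time. This is immediate for maximum degree, and is proved in [12] for degeneracy and in [3] for treewidth at most a fixed $t$. Each property also forces a linear number of edges.

For each listed set $S$, build $G[S]$ in time $O(|S|^2)$, and discard $S$ if it lacks the property. Otherwise $G[S]$ has $O(|S|)$ edges. For each $x\notin S$, we can then build and test $G[S\cup\{x\}]$ in time $O(|S|+1)$. The total for $S$ is $O(n(|S|+1))$. ∎
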